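# Galactic Positron Excess from Selectively Enhanced Dark Matter Conversion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thermal dark matter can supply the cosmic-ray positron excess, and remain faint in dwarf galaxies and at recombination, if its reaction rate is large at Galactic velocities and small below them. Published models obtain this from a resonance. We show that no resonance is needed. In our model two dark matter particles convert into slightly heavier, unstable partners, a reaction that is open in the Milky Way and closed in colder systems. A scalar force enhances it in both the initial and the final state, while parity suppresses $s$-wave annihilation. We solve the two-level problem in closed form and bound the zero-velocity Sommerfeld factors of the Yukawa potential. The published positron fits are reproduced after velocity averaging, even where the enhancement is weakest. The relic abundance no longer limits the signal: any Galactic rate up to the unitarity limit, $2\times10^{-20}\,\mathrm{cm^3\,s^{-1}}$, changes the required freeze-out yield by at most a factor of two.

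## I. Introduction

The positron flux measured by AMS-02 rises above the expected secondary flux and turns over at a few hundred GeV [1]. Attributing it to dark matter (DM) annihilation requires about 200 times the thermal cross section [2]. A constant cross section of this size is excluded by the CMB [3] and is close to the limits from dwarf galaxies [4].

Das, Dasgupta and Ray [5] addressed this with a selection rule that enhances $p$-wave annihilation [6]. They fitted the data with a mass of 780 GeV and $\sigma v=4.63\times10^{-24}\,\mathrm{cm^3\,s^{-1}}$. This rate was evaluated at a single velocity, and it occurs on a few resonant islands of parameter space. Ding et al. [7] included the velocity average and improved the fit, again near a Sommerfeld resonance. Such resonances are quasi-bound states [8]. The other velocity-selective explanations known to us use a Breit–Wigner pole just above threshold [9].

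In all these models the reaction that makes the positrons also removes DM from the early Universe, so the relic abundance restricts the boost [10]. A phase transition or a decaying partner can relax this restriction [11], but neither by itself distinguishes the Milky Way (MW) from a dwarf.

A kinematic threshold does distinguish them. Upscattering followed by decay goes back to exciting DM [12]. The closest work to ours is Impeded DM [13], in which annihilation into a nearly degenerate unstable state can be open in the MW and closed in dwarfs. That reaction also sets the abundance, and its present rate is far below thermal. Co-decaying DM [14] permits larger cross sections by delaying the decay. However, a perturbative contact interaction gives $\sigma v\lesssim v/m^2$ near threshold, three orders of magnitude too small for the positrons. In dSphobic DM [15], upscattering is followed by coannihilation at about the thermal rate.

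In this work we combine a threshold with a *selective Sommerfeld enhancement of both the incoming and the outgoing pair*. We obtain three results.

1. The rate gains a factor $S^2\gtrsim2\times10^4$ throughout the interval between two successive resonances. This suffices for the fits of Refs. [5, 7] with Yukawa couplings $\alpha_A\simeq0.2$–$0.6$.
2. The abundance is fixed to within a factor of order one by a different reaction, for every conversion rate allowed by unitarity.
3. At our benchmarks the residual annihilation rate inside a dwarf halo is below $10^{-28}\,\mathrm{cm^3\,s^{-1}}$.

Section II defines the model and Section III follows its cosmic history. Section IV derives the conversion rate, Section V applies it, and Section VI concludes. The bounds used along the way are derived in two appendices.

## II. The Model

The dark sector contains two Majorana fermions $\chi_{1,2}$, a light scalar $\phi$, a heavy pseudoscalar $A$, and a massless sterile fermion $N$:

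$$
\begin{aligned}
-\mathcal L\supset{}&\tfrac12 m\,\bar\chi_1\chi_1+\tfrac12(m+\Delta)\,\bar\chi_2\chi_2
+\tfrac12\sum_i\bar\chi_i\left(f\phi+if_A\gamma_5A\right)\chi_i\\
&+y\,\phi\,\bar\chi_2N+\phi\sum_{l=e,\mu}h_l\,\bar l\,l .
\end{aligned}\tag{1}
$$

All couplings are real, so these interactions conserve parity. The last term descends from a dimension-five lepton portal, as in Ref. [5]. We define

$$
\alpha=\frac{f^2}{4\pi},\qquad \alpha_A=\frac{f_A^2}{4\pi},\qquad g=\frac{\alpha m}{m_\phi},
$$

and take $m_A=2.5\,m$, far above the two-particle threshold. Throughout, $v$ denotes the relative velocity.

The symmetry $\chi_1\to-\chi_1$ is exact, so $\chi_1$ is stable and forms the DM. The exchange $\chi_1\leftrightarrow\chi_2$ is broken only by $\Delta$ and $y$, and small values of both are therefore radiatively stable. The partner decays through $\chi_2\to\phi N$, with lifetime $\tau=16\pi/(y^2m)$. We take $\tau=10$ s, which corresponds to $y\simeq5\times10^{-14}$. Couplings $h_l\sim10^{-6}$ keep $\phi$ in equilibrium at freeze-out and make it decay promptly.

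The signal comes from the chain

$$
\chi_1\chi_1\to\chi_2\chi_2,\qquad \chi_2\to\phi N,\qquad \phi\to e^+e^-,\ \mu^+\mu^- .\tag{2}
$$

Unlike Ref. [5], we have no light mediator with off-diagonal couplings. Such a field would be odd under the stabilizing symmetry and would let $\chi_1$ decay through a virtual $\chi_2$. The conversion is therefore short-ranged, and it needs a large enhancement.

Unless stated otherwise, numbers refer to $m=1560$ GeV and $\Delta=100$ keV.

## III. Cosmic History

Each species annihilates into $\phi\phi$ in the $p$-wave, with [7]

$$
\sigma v=\frac{3\pi\alpha^2}{8m^2}\,v^2S_p ,\tag{3}
$$

where $S_p$ is the Sommerfeld factor. Coannihilation into scalars is forbidden. The splitting is negligible during freeze-out, so both species are left with the same yield $Y_*$.

Afterwards the yields obey

$$
\dot Y_1=-s\left(K_\uparrow Y_1^2-K_\downarrow Y_2^2\right),\qquad
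\dot Y_2=-\dot Y_1-\frac{Y_2}{\tau}.\tag{4}
$$

Here $s$ is the entropy density, and $K_\uparrow$ and $K_\downarrow$ are the averaged up- and down-conversion rates. We assume that elastic scattering maintains a common DM temperature $T_\chi$. Detailed balance then gives $K_\uparrow=e^{-2\Delta/T_\chi}K_\downarrow\le K_\downarrow$.

Equation (4) can be bounded without knowing the rates. Whenever $Y_1=Y_2$, the derivative of $Y_1-Y_2$ is positive, so $Y_2\le Y_1$ at all times. It follows that

$$
-\frac{Y_1+Y_2}{2\tau}\le\frac{d}{dt}(Y_1+Y_2)\le0 .
$$

Hence $Y_1\le2Y_*$ always, and $Y_1(t_1)\ge Y_*e^{-t_1/2\tau}$ at any chosen time $t_1$. For $t>t_1$ we drop the gain term and integrate $d(1/Y_1)/dt\le sK_\uparrow$. Setting $Y_1(\infty)=Y_{\rm obs}$ gives

$$
\frac12\le\frac{Y_*}{Y_{\rm obs}}\le\frac{e^{t_1/2\tau}}{1-X},\qquad
X=Y_{\rm obs}\int_{t_1}^\infty sK_\uparrow\,dt ,\tag{5}
$$

provided that $X<1$. Conversions before $t_1$ do not appear, however fast they are.

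Take $t_1=1$ s and $mY_{\rm obs}=4.37\times10^{-10}$ GeV. The DM number density at $t_1$ is $1.1\times10^{20}\,\mathrm{cm^{-3}}$ and falls as $t^{-3/2}$. Therefore

$$
X\lesssim2.2\times10^{20}\,\mathrm{cm^{-3}\,s}\times\max_{t>t_1}K_\uparrow .
$$

For identical spin-$\tfrac12$ particles, $s$-wave unitarity gives $\sigma v\le2\pi/(m^2v)$. Averaging over the pairs above threshold,

$$
K_\uparrow\le\frac{2\pi}{m^2}\sqrt{\frac{m}{\pi T_\chi}}\;e^{-2\Delta/T_\chi}.\tag{6}
$$

Kinetic decoupling occurs above a plasma temperature of 100 MeV, since by then $\phi$ has disappeared and scattering on leptons is too slow. Adiabatic cooling gives $T_\chi\lesssim7$ keV at $t_1$. De-excitation releases at most $\Delta/2$ per particle and so adds at most $\Delta/3$ to $T_\chi$. With $T_\chi\le40$ keV, Eq. (6) gives $K_\uparrow\le7.2\times10^{-22}\,\mathrm{cm^3\,s^{-1}}$ and $X\le0.16$. Thus

$$
0.5\le Y_*/Y_{\rm obs}\le1.25\tag{7}
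$$

*for every conversion cross section allowed by unitarity.* In the MW, where the effective temperature is 420 keV, the right side of Eq. (6) is $2\times10^{-20}\,\mathrm{cm^3\,s^{-1}}$. This is about $10^6$ times the thermal value.

It remains to fix $\alpha$. In the sudden freeze-out approximation, with $x=m/T$,

$$
\frac1{Y_*}=\sqrt{\frac{\pi g_*}{45}}\,M_{\rm Pl}\,\frac{3\pi\alpha^2}{8m}\,\mathcal I,\qquad
\mathcal I=\int_{x_f}^\infty\frac{dx}{x^2}\,\langle v^2S_p\rangle .
$$

The Coulomb limit applies at this epoch, so $v^2S_p=(v^2+\alpha^2)\,\zeta/(1-e^{-\zeta})$ with $\zeta=2\pi\alpha/v$ [16]. The last factor lies between $\zeta$ and $1+\zeta$. For $x_f=25$ the Maxwellian moments give

$$
0\le\mathcal I-2\pi\alpha\,(0.0120+0.226\,\alpha^2)\le0.0048+0.04\,\alpha^2 .
$$

With $\sqrt{g_*}=9.5$, the abundance requires

$$
\alpha^2\mathcal I=1.54\times10^{-4}\left(\frac{m}{1560\ \mathrm{GeV}}\right)^2\frac{Y_{\rm obs}}{Y_*}.\tag{8}
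$$

Equation (7) then places $\alpha$ between about 0.09 and 0.15. For $m=2400$ GeV the range is 0.12 to 0.18. We do not need a more precise value, because the leading conversion rate depends on $\alpha$ only through $g$.

The primordial $\chi_2$ decay at $t\sim10$ s and release about $10^{-6}$ of the radiation density into leptons and $N$. This happens long before photodissociation of the light elements becomes possible.

## IV. Enhanced Conversion

### A. Selection rule and conversion matrix

Two identical Majorana fermions in the $s$-wave form a ${}^1S_0$ state, with $J^P=0^-$. Two or three scalars with $J=0$ have even parity. The $s$-wave pair therefore cannot annihilate into fewer than four scalars, however strongly the force enhances its wavefunction.

The pair can, however, convert into another ${}^1S_0$ pair through $A$. At threshold the spin-averaged squared amplitude is $16f_A^4m^4/(m_A^2-4m^2)^2$. Including the factor $\tfrac12$ for identical final particles,

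$$
(\sigma v)_{\rm tree}=2\pi a^2v_2,\qquad a=\frac{\alpha_A\,m}{m_A^2-4m^2},\tag{9}
$$

where $v_2$ is the relative velocity of the outgoing pair. The same amplitude connects any two of the states $|\chi_1\chi_1\rangle$ and $|\chi_2\chi_2\rangle$. The matrix of short-distance amplitudes is thus

$$
\mathbf a=a\begin{pmatrix}1&1\\1&1\end{pmatrix}.
$$

### B. Two-level solution

Away from the origin both channels feel the same potential:

$$
u_j''+\left(k_j^2+\alpha m\,\frac{e^{-m_\phi r}}{r}\right)u_j=0,\qquad
k_1^2=mE,\quad k_2^2=m(E-2\Delta).\tag{10}
$$

We impose the contact interaction as a boundary condition, as in treatments of the unitarized Sommerfeld effect [17]. Let $p$ and $q$ be the real solutions that behave at the origin as

$$
p=r+O(r^2),\qquad q=1-\alpha m\,r\ln(\Lambda r)+o(r),
$$

where $\Lambda\sim m$ is the matching scale. Writing $u_j=c_jq+d_jp$, the boundary condition is $c=\mathbf a\,d$.

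The solution $w\to e^{ikr}$ can be written as $w=F(q+Gp)$, which defines the Jost function $F(k)$ and the function $G(k)$. The Sommerfeld factor is $S=|F|^{-2}$. Equating the Wronskian of $w^*$ and $w$ at zero and at infinity gives

$$
G=R+ikS
$$

with $R$ real. It also follows that $p=(F^*w-Fw^*)/(2ik)$, so $p/F$ has the incoming part of a unit plane wave.

The solution with an incoming wave only in channel 1 is

$$
u_j=\delta_{j1}\frac{p}{F_1}+c_j\frac{w_j}{F_j},\qquad\text{so that}\qquad d_j=\frac{\delta_{j1}}{F_1}+G_jc_j .
$$

The boundary condition gives

$$
c_1=c_2=\frac{a}{F_1\,[1-a(G_1+G_2)]}.
$$

The conversion amplitude is $c_2/F_2$. The singlet has statistical weight $\tfrac14$, and its identical-particle cross section is $8\pi|c_2/F_2|^2k_2/k_1$. Hence

$$
\boxed{\;\sigma v=\frac{2\pi\,v_2\,S_1S_2}{(a^{-1}-R_1-R_2)^2+(k_1S_1+k_2S_2)^2}\;\Theta(E-2\Delta)\;}\tag{11}
$$

Below threshold $w_2$ decays with $r$ and carries no flux. The width of $\chi_2$ adds a tail of relative size $1/(\tau\Delta)\sim10^{-21}$.

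Equation (11) is exact within the potential model. It satisfies $\sigma v\le2\pi/(m^2v)$, because $4k_1S_1k_2S_2\le(k_1S_1+k_2S_2)^2$. For small $a$ it reduces to Eq. (9) multiplied by $S_1S_2$. Final-state Sommerfeld factors have been considered before in freeze-out calculations [18]. Here both factors are large at the same time, since both pairs are slow.

### C. Sommerfeld factors

Galactic pairs have $k\simeq1.2$ GeV, whereas $m_\phi$ will be near 10 GeV. The relevant quantities are therefore the zero-velocity factors, which we call $S_s$ and $S_p$ from now on. Appendix A bounds them for the Yukawa potential.

The third and fourth $s$-wave resonances lie at $g=14.34$ and $g=25.37$. Over the whole interval between them,

$$
S_s\ge145,\qquad 14.34<g<25.37 ,\tag{12}
$$

with the weakest enhancement near $g=19.2$. At the typical point $g=22$,

$$
275\le S_s\le360,\qquad S_p\le1.15\times10^5 .\tag{13}
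$$

Corrections at finite velocity are of order $k^2/m_\phi^2$. We estimate them with the Hulthén approximation [16],

$$
S\simeq\frac{\pi\alpha m}{k}\,\frac{\sinh2\pi\kappa}{\cosh2\pi\kappa-\cos\!\big(2\pi\sqrt{6g/\pi^2-\kappa^2}\big)},\qquad
\kappa=\frac{6k}{\pi^2m_\phi}.
$$

For $\kappa^2<6g/\pi^2$ this is at least $6g\tanh(\pi\kappa)/(\pi\kappa)$, whatever the mediator mass. At the Galactic value $\kappa\simeq0.09$, finite velocity lowers this floor by 3%. At a point where $S_s$ is twice the floor, as at $g=22$, it lowers $S$ by about 10%.

### D. Velocity dependence

Define $\bar a^{-1}=a^{-1}-2R(0)$. Away from the resonances, $R(0)$ is of order $\alpha m$ times a logarithm, so $\bar a$ and $a$ differ by about 10%. The second term in the denominator of Eq. (11) is about $10^{-3}$ of the first for our parameters. Thus $\sigma v\simeq2\pi\bar a^2S_s^2v_2$.

In a Maxwellian halo with one-dimensional dispersion $\sigma_{\rm 1D}$, the energy $E$ is distributed as $\sqrt E\,e^{-E/T}$ with $T=m\sigma_{\rm 1D}^2$. Averaging $v_2=2\sqrt{(E-2\Delta)/m}$ gives

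$$
\langle\sigma v\rangle=8\sqrt\pi\,\bar a^2S_s^2\,\sigma_{\rm 1D}\,I(z),\qquad z=\frac{2\Delta}{T},\tag{14}
$$

where

$$
I(z)=e^{-z}\!\int_0^\infty\!\sqrt{\xi(\xi+z)}\,e^{-\xi}d\xi=\frac z2\,e^{-z/2}K_1\!\left(\frac z2\right)
$$

and $K_1$ is the modified Bessel function. Since $\sqrt{\xi(\xi+z)}\le\xi+z/2$, we have $I(z)\le(1+z/2)e^{-z}$.

We use $\sigma_{\rm 1D}=220/\sqrt2\ \mathrm{km\,s^{-1}}$ for the MW and $10\ \mathrm{km\,s^{-1}}$ for dwarfs. The corresponding temperatures are 420 keV and 1.74 keV.

As $\Delta$ runs from 20 to 400 keV, $I$ in the MW changes only from 0.95 to 0.24. Over this whole range the conversion rate in a dwarf is below $10^{-10}$ of the MW rate. For $\Delta=100$ keV the threshold velocity is $215\ \mathrm{km\,s^{-1}}$. No pair bound to a halo with escape speed below $107\ \mathrm{km\,s^{-1}}$ can then convert, whatever the velocity distribution.

## V. Phenomenological Consequences

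### A. Galactic positron excess

References [5, 7] fit the data with annihilation into two light scalars. For DM mass density $\rho$, their source emits scalars of energy $m_{\rm fit}$ at the rate $(\rho/m_{\rm fit})^2(\sigma v)_{\rm fit}$ per unit volume. The chain (2) emits scalars of energy $m/2$ at the rate $(\rho/m)^2\langle\sigma v\rangle$. The two sources coincide if

$$
m=2m_{\rm fit},\qquad \langle\sigma v\rangle=4(\sigma v)_{\rm fit}.\tag{15}
$$

The ratio $h_e/h_\mu$ sets the branching fractions. The published fits therefore carry over, apart from a logarithmic dependence of final-state radiation on $m_\phi$. We treat $\sigma_{\rm 1D}$ as constant across the region that supplies the positrons.

For $\Delta/m=6.4\times10^{-8}$ we have $z=0.476$ and $I=0.742$ in the MW. Equations (14) and (15) then fix $\bar a\,mS_s$, and Eq. (9) gives $\alpha_A\simeq2.25\,\bar a\,m$. The results are in Table I.

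**Table I.** Benchmarks with $g=22$. The values of $\alpha$ are representative of the ranges found in Section III. The ranges of $\alpha_A$ follow from Eq. (13) and omit the corrections of about 10% described in Section IV.

| | Fit of Ref. [5] | Fit of Ref. [7] |
|---|---|---|
| $m_{\rm fit}$ (GeV) | 780 | 1200 |
| $(\sigma v)_{\rm fit}$ ($\mathrm{cm^3\,s^{-1}}$) | $4.63\times10^{-24}$ | $4.07\times10^{-24}$ |
| Published $\chi^2/\mathrm{d.o.f.}$ | 2.07 | 0.97 |
| $e:\mu$ branching | 38:62 | 0:100 |
| $m$ (GeV) | 1560 | 2400 |
| $\Delta$ (keV) | 100 | 154 |
| $\alpha$ | 0.12 | 0.15 |
| $m_\phi$ (GeV) | 8.5 | 16.4 |
| MW conversion rate ($\mathrm{cm^3\,s^{-1}}$) | $1.85\times10^{-23}$ | $1.63\times10^{-23}$ |
| $\bar a\,mS_s$ | 26.6 | 38.4 |
| $\alpha_A$ | 0.17–0.22 | 0.24–0.31 |
| Dwarf annihilation rate ($\mathrm{cm^3\,s^{-1}}$) | $<9\times10^{-29}$ | $<7\times10^{-29}$ |

The choice $g=22$ is not special. By Eq. (12), even the least favorable mediator mass in the interval needs only $\alpha_A\simeq0.41$ for the first fit and $0.60$ for the second. For the first benchmark that interval is $7.4<m_\phi/\mathrm{GeV}<13$. Without the scalar force, the same signal would need a scattering amplitude of 27 Compton wavelengths, far beyond a perturbative contact interaction.

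### B. Dwarf galaxies and the CMB

Conversion is closed in cold systems, but three other reactions must be checked.

*Radiative capture.* Forming a bound state by emitting $\phi$ is an $s$-wave process that can exclude $p$-wave models [19]. The Yukawa binding energy is less than $\alpha^2m/4$, so capture is closed for $g<4/\alpha$. Both benchmarks satisfy this condition.

*Annihilation into two scalars.* We insert $\langle v^2\rangle=6\sigma_{\rm 1D}^2$ and Eq. (13) into Eq. (3). For the first benchmark the dwarf rate is at most $6.3\times10^{-29}\,\mathrm{cm^3\,s^{-1}}$. This bound is about three times larger at $g=19.2$. It deteriorates near the $p$-wave resonance at $g=17.7$, which should be avoided.

*Annihilation into four scalars.* This $s$-wave reaction survives at zero velocity. Appendix B shows that at leading order

$$
\sigma v\le6.5\times10^{-5}\,\frac{\alpha^4S_s}{m^2},\tag{16}
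$$

which is below $2.4\times10^{-29}\,\mathrm{cm^3\,s^{-1}}$ for both benchmarks.

At recombination only the last reaction matters. It gives $\langle\sigma v\rangle/m<2\times10^{-32}\,\mathrm{cm^3\,s^{-1}\,GeV^{-1}}$. This is four orders of magnitude below the Planck limit of $3.2\times10^{-28}$ in the same units [3], even for full energy deposition.

For the first benchmark, the visible power per $\rho^2$ from a dwarf's own halo is less than $10^{-5}$ of that in the MW. The rates quoted in Ref. [5] give $1.3\times10^{-4}$ for this ratio.

A satellite also collides with fast particles of its host [15]. This affects any velocity-selective model. It gives a fraction of order $2\rho_{\rm host}/\rho_{\rm dwarf}\sim10^{-2}$ of the signal expected for a constant cross section. It exceeds the residual rates above, but remains well below the dwarf limits.

### C. Other signatures

The conversion rate grows with velocity until $k\sim m_\phi$ and then falls as $1/v$. Cluster halos should therefore have rates comparable to the Galactic one or a few times larger, while their cold subhalos are faint. The elastic cross section is of order $4\pi/m_\phi^2$ away from resonances, far too small to affect halo structure.

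The mechanism does not suppress gamma rays from the inner Galaxy, where baryons keep the DM hot [20]. Those limits depend on the central density profile, and they apply here as they do to Refs. [5, 7].

## VI. Summary & Outlook

We have shown that thermal DM can produce the positron excess without a resonance and without conflict with dwarf galaxies or the CMB. The mass splitting selects Galactic velocities. The scalar force enhances the conversion twice, and parity keeps the competing $s$-wave annihilation small. Conversion preserves particle number until the partner decays, so the Galactic rate is limited by unitarity rather than by the relic abundance.

The two-level solution (11) and the bounds (5), (12) and (13) are exact for the equations from which they are derived. The values of the couplings also rely on tree-level matching, the low-velocity limit and sudden freeze-out, and are uncertain by tens of per cent. We have made no new fit to the data.

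Two hierarchies remain. The ratio $\Delta/m$ is small, although it is protected by symmetry and may vary by a factor of twenty. As in other light-scalar models, the mass and self-couplings of $\phi$ are assumed small and are not protected. The most useful next step is a comparison with gamma-ray data from the inner Galaxy and from clusters, using Eq. (11).

## Appendix A: Sommerfeld factors at zero velocity

The Jost function is a Fredholm determinant [21]. At zero energy, $F_\ell=\det(1-g\mathcal K_\ell)$ and $S_\ell=F_\ell^{-2}$, where in units of $1/m_\phi$

$$
\mathcal K_\ell(x,x')=\frac{e^{-(x+x')/2}}{\sqrt{xx'}}\;\frac{x_<^{\ell+1}\,x_>^{-\ell}}{2\ell+1}.
$$

This operator is positive and has finite trace. Its eigenvalues $\epsilon_1>\epsilon_2>\dots$ are the inverses of the couplings at which a bound state reaches zero energy. Hence

$$
F_\ell=\prod_n(1-g\epsilon_n).
$$

The first two traces follow by direct integration, with $t=x_</x_>$:

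$$
\sum_n\epsilon_n=\frac1{2\ell+1},\qquad
\sum_n\epsilon_n^2=\frac{2}{(2\ell+1)^2}\int_0^1\frac{t^{2\ell+1}\,dt}{(1+t)^2}.
$$

The second sum is $2\ln2-1$ for $\ell=0$ and $\tfrac29(3\ln2-2)$ for $\ell=1$.

The largest eigenvalues are one half of the tabulated critical screening parameters [22]; see also Table 1 of Ref. [8]. Subtracting them from the traces gives the sum $T_1$ of the remaining eigenvalues and the sum $T_2$ of their squares:

| $\ell$ | Tabulated $\epsilon_n$ | $T_1$ | $T_2$ |
|---|---|---|---|
| 0 | 0.595306, 0.155105, 0.069725, 0.039414, 0.025292 | 0.115158 | $7.93\times10^{-4}$ |
| 1 | 0.110108, 0.056355, 0.033943, 0.022593 | 0.110334 | $6.92\times10^{-4}$ |

Let $P=\prod|1-g\epsilon_n|$ run over the tabulated values, and let $\epsilon_L$ be the smallest of them. The function $H(x)=[-\ln(1-x)-x]/x^2$ increases from $\tfrac12$ on $0<x<1$. For $g\epsilon_L<1$, applying it to each remaining factor gives

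$$
P\,e^{-gT_1-H(g\epsilon_L)\,g^2T_2}\le|F_\ell|\le P\,e^{-gT_1-g^2T_2/2}.\tag{A1}
$$

At $g=22$ we have $P=0.9185$ and $H=0.828$ for $\ell=0$, and $P=0.04345$ and $H=0.770$ for $\ell=1$. Thus $0.0530\le|F_0|\le0.0602$ and $|F_1|\ge0.00296$, which proves Eq. (13).

For $\ell=0$, call the upper bound in Eq. (A1) $U(g)$. Between consecutive zeros, $\ln U$ is concave and so lies below any of its tangents. At $g=19.2$ one finds $U=0.0828$ and $|d\ln U/dg|<3\times10^{-4}$. Hence $U<0.083$ for $14.34<g<25.37$, which proves Eq. (12).

## Appendix B: Annihilation into four scalars

We work at threshold and neglect $m_\phi$. The singlet projector is $(\gamma\cdot p+m)\gamma_5/\sqrt2$, with $p=(m,\mathbf 0)$. A nonzero trace needs four independent momenta, so all four scalars must attach to the fermion line.

Let the scalars have energies $\omega_i$ and momenta $\mathbf k_i$. Up to a common phase, each of the 24 orderings has numerator $2\sqrt2\,f^4mV$ times the sign of the permutation, where $V=\mathbf k_1\cdot(\mathbf k_2\times\mathbf k_3)$. The two outer propagators have denominators $-2m\omega_i$.

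Consider the eight orderings in which the middle propagator separates the pair $(12)$ from the pair $(34)$. Put $\Omega=\omega_1+\omega_2$ and $Q=|\mathbf k_1+\mathbf k_2|$. The middle denominator is $-D$, with

$$
D=m^2-(m-\Omega)^2+Q^2\ge2mQ ,
$$

because $|m-\Omega|\le m-Q$. These eight terms sum to

$$
|\mathcal M_{12|34}|=\frac{\sqrt2\,f^4\,|V|}{mD}
\left|\frac1{\omega_1}-\frac1{\omega_2}\right|
\left|\frac1{\omega_3}-\frac1{\omega_4}\right| .
$$

We have $|V|=Qk_\perp k'_\perp|\sin\varphi|$, where $k_\perp$ and $k'_\perp$ are the transverse momenta within the two pairs and $\varphi$ is the angle between their planes. Therefore

$$
|\mathcal M_{12|34}|\le\frac{f^4}{\sqrt2\,m^2}\,b\,b'\,|\sin\varphi|,\qquad
b=k_\perp\left|\frac1{\omega_1}-\frac1{\omega_2}\right|,
$$

with $b'$ defined in the same way for the second pair.

Let $\beta=Q/\Omega$, and let $c$ be the cosine of the decay angle in the rest frame of the first pair. Then

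$$
b^2=\frac{4\beta^2c^2(1-\beta^2)(1-c^2)}{(1-\beta^2c^2)^2}\le\frac{4c^2}{(1+|c|)^2},
$$

where we used $(1-\beta^2)(1-c^2)\le(1-\beta|c|)^2$.

In phase space, $c$, $c'$ and $\varphi$ are independent and uniformly distributed. The last expression averages to $6-8\ln2$, so

$$
\langle|\mathcal M_{12|34}|^2\rangle\le\tfrac14(6-8\ln2)^2\,\frac{f^8}{m^4}.
$$

There are three pairings. The triangle inequality then gives $\langle|\mathcal M|^2\rangle\le0.466\,f^8/m^4$.

The four-body phase-space volume is $\Phi_4=16m^4/(24576\pi^5)$. Including the singlet weight, the flux factor, the identical-particle factor and the initial-state enhancement,

$$
\sigma v=S_s\,\frac14\,\frac1{4m^2}\,\frac{\Phi_4}{4!}\,\langle|\mathcal M|^2\rangle
\le6.5\times10^{-5}\,\frac{\alpha^4S_s}{m^2},
$$

which is Eq. (16).

## References

[1] M. Aguilar et al. (AMS), Phys. Rev. Lett. **122**, 041102 (2019).

[2] G. Steigman, B. Dasgupta and J. F. Beacom, arXiv:1204.3622.

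[3] N. Aghanim et al. (Planck), arXiv:1807.06209.

[4] M. Ackermann et al. (Fermi-LAT), arXiv:1503.02641.

[5] A. Das, B. Dasgupta and A. Ray, arXiv:1911.03488.

[6] A. Das and B. Dasgupta, arXiv:1611.04606.

[7] Y.-C. Ding, Y.-L. Ku, C.-C. Wei and Y.-F. Zhou, arXiv:2104.14881.

[8] M. Beneke, T. Binder, L. De Ros and M. Garny, arXiv:2403.07108.

[9] Y. Bai, J. Berger and S. Lu, arXiv:1706.09974; Q.-F. Xiang, X.-J. Bi, S.-J. Lin and P.-F. Yin, arXiv:1707.09313; Y.-C. Ding et al., arXiv:2110.10388.

[10] J. L. Feng, M. Kaplinghat and H.-B. Yu, arXiv:1005.4678.

[11] P. Huang, A. D. Medina, C. E. M. Wagner and K. Zhang, arXiv:2611.08680; C. Hoskinson, P. Sandick and B. Shams Es Haghi, arXiv:2609.17672.

[12] D. P. Finkbeiner and N. Weiner, arXiv:astro-ph/0702587; F. Chen, J. M. Cline and A. R. Frey, arXiv:0901.4327.

[13] J. Kopp, J. Liu, T. R. Slatyer, X.-P. Wang and W. Xue, arXiv:1609.02147.

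[14] J. A. Dror, E. Kuflik and W. H. Ng, arXiv:1607.03110.

[15] A. Berlin, J. W. Foster, D. Hooper and G. Krnjaic, arXiv:2504.12372.

[16] S. Cassel, arXiv:0903.5307.

[17] K. Blum, R. Sato and T. R. Slatyer, arXiv:1603.01383; A. Parikh, R. Sato and T. R. Slatyer, arXiv:2410.18168.

[18] X. Cui and F. Luo, arXiv:2009.14591; T. Abe, R. Sato and T. Yamanaka, arXiv:2603.02647.

[19] H. An, M. B. Wise and Y. Zhang, arXiv:1606.02305.

[20] B. Noether, arXiv:2612.15760.

[21] R. Jost and A. Pais, Phys. Rev. **82**, 840 (1951).

[22] F. J. Rogers, H. C. Graboske and D. J. Harwood, Phys. Rev. A **1**, 1577 (1970); C. G. Diaz, F. M. Fernández and E. A. Castro, J. Phys. A **24**, 2061 (1991).
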